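\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\D}{\partial}
\newcommand{\bX}{\bm{X}}
\newcommand{\bT}{\bm{T}}
\newcommand{\bv}{\bm{v}}
\newcommand{\be}{\bm{e}}
\newcommand{\ba}{\bm{a}}
\newcommand{\bb}{\bm{b}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\NCS}{N_{\rm CS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Motion of Cosmic Strings and Baryon Number Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Anomalous baryon number violation on relativistic cosmic strings is studied.
The known relation between baryon number and the writhing and linking numbers
is shown to be incomplete. A Thomas precession term must be added, and for
relativistic motion it is as large as the writhing number. The effective action
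of the fermion zero modes is derived from the four-dimensional Dirac equation,
with an error bound, for any shape, velocity and winding number. On Nambu--Goto
strings it is solved in closed form. Colliding waves leave no fermions behind
unless a cusp forms, and the mean Chern--Simons number of a loop of unit winding
without cusps or self-intersections is an odd integer. We also compute the
charges produced at a cusp and in an intercommutation.
\end{abstract}

\section{Introduction}

A cosmic string is a tube of magnetic flux. When chiral fermions couple to this
flux, the anomaly turns a change in the geometry of the string into a change of
fermion number. Building on \cite{SY}, Sato \cite{Sa} proposed an effective
action for the fermion zero modes on strings of any shape and unit winding, and
obtained from it
\begin{equation}
\Delta Q_B=-r\,\Delta\Big(\sum_I W_r(\bX_I)+\sum_{I\neq J}L_k(\bX_I,\bX_J)\Big).
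\label{old}
\end{equation}
Here $W_r$ is the writhing number, $L_k$ is the linking number and $r$ is fixed
by the fermion charges. The action was found by covariantizing that of a
straight string and inserting the gauge field of an infinitely thin flux tube.
The right-hand side of (\ref{old}) depends only on equal-time shapes, although
cosmic strings move at speeds comparable to that of light. In this paper we keep
the core of the string and derive the action from the Dirac equation. We find
that (\ref{old}) is the slow-motion limit of a covariant relation,
eq.~(\ref{main}) below. For an exact solution of the field equations the missing
term cancels the whole of the writhing number.

Our second aim is to find how many baryons a freely moving string produces. The
corrected action turns out to be exactly solvable on every Nambu--Goto world
sheet. The production is governed by the phase of a cross ratio of null
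directions, and this leads to explicit results for wave collisions, loops, cusps
and intercommutation.

Several earlier works are close to ours. Linked and twisted strings were related
to baryon number in \cite{VF}, and zero modes on static loops were studied in
\cite{GV,PH}. The helicity of a flux tube contains a twist besides the writhe
\cite{BF}, and Mendelson \cite{Me} pointed out that this term is absent from
\cite{SY,Sa}. There the flux lines were taken to close, which makes the total an
integer, and the field equations were not used to determine the twist. The change
of helicity of slowly moving strings was computed in \cite{Ko}. Lo \cite{Lo}
argued that intercommutation conserves helicity by twisting the strings. Our
geometrical tools are also known. The curvature of the normal bundle is the
self-intersection density of a Euclidean world sheet \cite{Po}. The normal
connection enters anomaly inflow on axion strings \cite{HR}, and bosonic world
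sheet actions with geometrical couplings have recently been derived in
\cite{AABGQ,Ax}. To our knowledge the velocity dependent relation (\ref{main})
and the results on fermion production in section 3 are new.

Section 2 derives the relation and the action, and section 3 applies them to free
strings. We set $\hbar=c=1$ and use the signature $(+,-,-,-)$.

\section{The derivation of the effective action of fermions on arbitrarily
moving strings}

We use the model of \cite{Sa},
\begin{align}
{\cal L}={}&-\frac{1}{4e^2}Z_{\mu\nu}Z^{\mu\nu}+D_\mu\varphi^*D^\mu\varphi
 -\lambda(|\varphi|^2-\varphi_0^2)^2\nonumber\\
&+\bar U i\gamma^\mu D_\mu U+\bar E i\gamma^\mu D_\mu E
 -(y_q\bar U_R\varphi U_L+y_l\bar E_R\varphi^*E_L+{\rm h.c.}).
\end{align}
On a field of charge $q$, $D_\mu=\D_\mu-iqZ_\mu$. The charges of $\varphi$, $U$
and $E$ are $1$, $r+\gamma_5/2$ and $\hat r-\gamma_5/2$, with $r^2=\hat r^2$ and
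$\gamma_5=+1$ on right-handed fields. Baryon and lepton number count $U$ and $E$.
Their expectation values, which include vacuum polarization and need not be
integers, obey the anomaly equations
\begin{equation}
\Delta Q_B=-r\,\Delta\NCS,\qquad \Delta Q_L=\hat r\,\Delta\NCS,\qquad
\NCS=\frac{1}{4\pi^2}\int Z\wedge dZ .
\label{anomaly}
\end{equation}
As in \cite{Sa}, $\varphi$ and $Z$ are external fields for the fermions. In this
section the strings are closed, and their world sheets are smooth, timelike and
free of intersections. Each string is oriented so that its winding number $n$ is
positive. We write $\delta$ for the thickness and $R$ for the length scale of the
world sheets. The limit $\delta\to0$ is taken at fixed world sheets, with all
masses proportional to $1/\delta$.

We begin with the background. On a world sheet $X^\mu(\tau)$ with induced metric
$g_{ab}$, choose an orthonormal frame $(u_0,m_1,m_2,u_3)$, oriented like the
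coordinate axes. The $m_i$ are normal, $u_0$ points to the future and $u_3$
points along the string. The extrinsic curvatures $K_i$, the normal connection
$\omega$ and its curvature $\Omega=d\omega$ are given by
\begin{equation}
\D_a m_i=K_{ia}{}^b\,\D_bX+\omega_a\epsilon_{ij}m_j,\qquad
\Omega_{ab}=\epsilon_{ij}K_{ia}{}^cK_{jbc}.
\end{equation}
In a tube around the world sheet put $x=X(\tau)+y^im_i(\tau)$ and
$y^1+iy^2=\rho e^{i\theta}$. The flat metric becomes
\begin{equation}
ds^2=\big[(1+y^iK_i)^2\big]_{ab}\,d\tau^ad\tau^b-d\rho^2-\rho^2\eta^2,
\qquad \eta=d\theta+\omega .
\label{metric}
\end{equation}
Following F\"orster \cite{Fo}, we place the Nielsen--Olesen vortex \cite{NO} in
each normal plane:
\begin{equation}
\varphi=\varphi_0f(\rho)e^{i\chi},\qquad Z=d\chi+V,\qquad V=-nP(\rho)\,\eta .
\label{bg}
\end{equation}
The profiles satisfy $f(0)=0$ and $P(0)=1$. We deform them smoothly to $f=1$ and
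$P=0$ near the edge of the tube, which is an exponentially small change. The
phase $\chi$ is defined everywhere off the strings, and we choose the gauge so
that $\chi=n\theta+\alpha(\tau)$ in each tube. There
\begin{equation}
Z=z+n(1-P)\,\eta,\qquad z=d\alpha-n\omega ,
\label{z}
\end{equation}
so $z$ is the gauge field on the world sheet.

It is essential that the field equations require the term $\omega$ in (\ref{bg}).
They read
\begin{equation}
\Box|\varphi|-V_\mu V^\mu|\varphi|+2\lambda(|\varphi|^2-\varphi_0^2)|\varphi|=0,
\qquad
\nabla_\mu Z^{\mu\nu}+2e^2|\varphi|^2V^\nu=0,
\label{eom}
\end{equation}
and (\ref{bg}) gives $dZ=-nP'd\rho\wedge\eta-nP\,\Omega$. The second term is
smaller than the first by $\delta^2/R^2$. Apart from it, the only contravariant
components in the metric (\ref{metric}) are $V^\theta$ and $Z^{\rho\theta}$, and
they have the same values as for a straight string. The geometry then enters
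(\ref{eom}) only through the factor
$\det(1+y^iK_i)=1+y^i\tr K_i+O(y^2/R^2)$ in the volume element. Hence
(\ref{eom}) holds through first order in $\delta/R$ if the Nambu--Goto equation
$\tr K_i=0$ is satisfied. The components $\nu=a$ hold to this order for any world
sheet. Now try to twist the flux lines, by adding to $Z$ a regular localized term
$w_a(\tau,y)\,d\tau^a$ of order $1/R$. At leading order the components $\nu=a$
give
\begin{equation}
(-\D_i\D_i+2e^2|\varphi|^2)\,w_a=0 .
\label{twist}
\end{equation}
This operator is positive, so $w_a=0$. An additional twist is thus a massive
excitation. We call (\ref{bg}) the unexcited string. The rest of this section
concerns this background and does not use $\tr K_i=0$.

Next we evaluate the Chern--Simons number. Off the strings,
\begin{equation}
Z\wedge dZ=-d(d\chi\wedge V)+n^2P^2\,\eta\wedge\Omega .
\end{equation}
The last term is of order $1/\rho$ and is confined to $\rho\lesssim\delta$, so
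its integral is $O(\delta)$. By Stokes' theorem the first term gives the integral
of $d\chi\wedge V=nP\,\eta\wedge z$ over an infinitesimal torus around each
string. Therefore
\begin{equation}
\NCS=\sum_I\frac{n_I}{2\pi}\oint_I z+O(\delta).
\label{stokes}
\end{equation}
The same computation applies to any closed hypersurface that cuts the world
sheets transversally and on which the fields have the form (\ref{bg}). The
integral $\oint_I d\alpha$ is the change of $\chi$ along the curve $\theta=0$ next
to the $I$-th string. If $S_I$ is the linking number of this curve with the
string, then
\begin{equation}
\frac{1}{2\pi}\oint_I d\alpha=n_IS_I+\sum_{J\neq I}n_JL_k(\bX_I,\bX_J).
\label{winding}
\end{equation}
So $\NCS$ depends on the individual strings through
\begin{equation}
\cW=S-\frac{1}{2\pi}\oint\omega .
\label{cW}
\end{equation}
An extra turn of the frame raises $S$ and $\oint\omega/2\pi$ by one each. Thus
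$\cW$ does not depend on the frame, and we call it the covariant writhe.

To compare $\cW$ with $W_r$, let $\bT$ be the unit tangent of the string at fixed
time, $\bv\perp\bT$ its velocity and $\gamma=(1-\bv^2)^{-1/2}$. Take a
right-handed frame $(\be_1,\be_2,\bT)$ and let $m_i$ be the boost of $(0,\be_i)$
by $\bv$. Scaling $\bv$ to zero does not change the integer $S$. The
C\u{a}lug\u{a}reanu--White theorem \cite{CW} therefore gives
\begin{equation}
S=W_r+\frac{1}{2\pi}\oint\be_2\cdot d\be_1,\qquad
W_r=\frac{1}{4\pi}\oint\!\!\oint
\frac{(d\bX_1\times d\bX_2)\cdot(\bX_1-\bX_2)}{|\bX_1-\bX_2|^3},
\label{CW}
\end{equation}
where both points run over the string. A rotation of the $\be_i$ rotates the
$m_i$ by the same angle, so $\omega-\be_2\cdot d\be_1$ can be computed in any
frame. Where $\bv\neq0$ we take $\be_1=\bv/|\bv|$. Then
$m_1=\gamma(|\bv|,\be_1)$, $m_2=(0,\be_2)$ and
$\omega=-m_2\cdot dm_1=\gamma\,\be_2\cdot d\be_1$, so that
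\begin{equation}
\omega-\be_2\cdot d\be_1=(\gamma-1)\,\bT\cdot(\be_1\times d\be_1)
=\frac{\gamma^2}{\gamma+1}\,\bT\cdot(\bv\times d\bv).
\end{equation}
The two outer expressions agree trivially on intervals where $\bv=0$, and hence
everywhere by continuity. They give the Thomas rotation between the rest frames
of neighbouring points of the string. Thus $\cW=W_r+T_h$ with
\begin{equation}
T_h=-\frac{1}{2\pi}\oint\frac{\gamma^2}{\gamma+1}\,\bT\cdot(\bv\times d\bv).
\label{Th}
\end{equation}
Combining (\ref{anomaly}), (\ref{stokes}) and (\ref{winding}), we obtain
\begin{equation}
\boxed{\;\Delta Q_B=-r\,\Delta\Big(\sum_In_I^2\,(W_r+T_h)_I
+\sum_{I\neq J}n_In_JL_k(\bX_I,\bX_J)\Big)+O(\delta).\;}
\label{main}
\end{equation}
The same holds for $Q_L$ with $-r$ replaced by $\hat r$.

Two checks, neither of which uses an expansion of the fields, show that $T_h$
cannot be omitted. First, boost a static configuration with $Z_0=0$. At fixed time
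the new one-form $Z$ is the pull-back of the old one by an affine map, so $\NCS$
is exactly unchanged. The covariant writhe is also unchanged, because $\Omega=0$
on a static world sheet. But $W_r$ of the contracted curve changes in general. For
a generic direction it tends to an integer, the signed crossing number of the
projection, as the boost grows.

Second, consider the travelling wave of \cite{VV}, which is an exact solution of
(\ref{eom}). It is the pull-back of the planar vortex by the map
$x\mapsto x^i-F^i(t-x^3)$, $i=1,2$, with arbitrary functions $F^i$. A three-form
pulled back from a plane vanishes, so $Z\wedge dZ=0$ identically. Take a long
right-handed helical wave whose tangent makes the angle $\vartheta$ with the axis.
It has $W_r=1-\cos\vartheta$ per turn. In cylindrical coordinates,
\begin{equation}
\bT=\sin\vartheta\,\be_\phi+\cos\vartheta\,\be_z,\qquad
\bv=\sin\vartheta\,(\sin\vartheta\,\be_z-\cos\vartheta\,\be_\phi).
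\end{equation}
Hence $\gamma=1/\cos\vartheta$ and
$\bT\cdot(\be_1\times d\be_1)=\cos\vartheta\,d\phi$, which gives
$T_h=-(1-\cos\vartheta)$ per turn. So (\ref{main}) agrees with the exact answer,
while the error of (\ref{old}) grows with the number of turns.

We now turn to the fermions. On a straight string the transverse Dirac operator
for $U$ is ${\cal D}_\perp=i\gamma^iD_i-Me^{-in\theta\gamma_5}$, with
$M=y_q\varphi_0f$. We recall its zero modes \cite{JR,We,Wi}. Put
$\beta_R=(Fe^{ik\theta},0)^T$, $\beta_L=(0,-iHe^{i(k+1-n)\theta})^T$ and
$A=n(1-P)$. Then ${\cal D}_\perp\beta=0$ becomes
\begin{equation}
F'-\frac{k-(r+\frac12)A}{\rho}F=-MH,\qquad
H'+\frac{k+1-n-(r-\frac12)A}{\rho}H=-MF .
\end{equation}
For $0\le k\le n-1$ both solutions are regular at the origin, and one of them
decays exponentially. For the opposite spins the corresponding equations give
$(\mu FH)'=-\mu M(F^2+H^2)$ with $\mu=\rho^{n+1}\exp(-\int_0^\rho A\,d\rho/\rho)$,
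and integration over $\rho$ excludes a normalizable solution. Since the index is
$n$ \cite{We}, there are no further zero modes. The modes have
$\gamma^0\gamma^3=+1$ and are eigenvectors of
\begin{equation}
J=-i\D_\theta+\tfrac12\Sigma_3-\tfrac n2\gamma_5
\qquad\text{with eigenvalues}\qquad j=k-\tfrac{n-1}{2},
\end{equation}
where $\Sigma_3=i\gamma^1\gamma^2$. We denote them by $\beta_j$ and normalize
them to one in the plane.

On the moving string let $G(\tau)$ be the spinor transformation that carries the
coordinate axes to $(u_0,m_1,m_2,u_3)$. With $\nu_a=u_0\cdot\D_au_3$, and with
indices $B,C,D$ taking the values $0,3$,
\begin{equation}
G^{-1}\D_aG=\tfrac12\nu_a\gamma^0\gamma^3-\tfrac i2\omega_a\Sigma_3
+\tfrac12K_{iaB}\gamma^B\gamma^i .
\end{equation}
By (\ref{metric}), the derivative in the direction $u_B$ is
$[(1+y^iK_i)^{-1}]_B{}^a(\D_a-\omega_a\D_\theta)$. By (\ref{z}), the component of
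$Z$ along $\D_a-\omega_a\D_\theta$ equals $z_a$ at every $\rho$. Substituting
$U=Ge^{i\alpha\gamma_5/2}\Psi$, we find that the Dirac equation in the tube is
exactly
\begin{align}
&\big({\cal D}_\perp+i\gamma^B\nabla_B+\tfrac i2\gamma^i\tr K_i+{\cal R}\big)\Psi=0,
\label{dirac}\\
&\nabla_a=\D_a+\tfrac12\nu_a\gamma^0\gamma^3-irz_a-i\omega_aJ,\nonumber\\
&{\cal R}=i\gamma^B\big[(1+y^lK_l)^{-1}-1\big]_B{}^C
\big(\nabla_C+\tfrac12K_{iCD}\gamma^D\gamma^i\big).\nonumber
\end{align}
Let $q_j(\tau)$ be smooth solutions of
\begin{equation}
(u_0+u_3)^a\big(\D_a+\tfrac12\nu_a-irz_a-ij\omega_a\big)q_j=0,
\label{q}
\end{equation}
periodic or antiperiodic as required to make $U$ single valued. Define
$U_{\rm app}$ by
\begin{equation}
\Psi=\big(1-\tfrac12y^i\tr K_i\big)\sum_jq_j(\tau)\beta_j(y),
\label{app}
\end{equation}
cut off smoothly at the edge of the tube.

When (\ref{app}) is inserted in (\ref{dirac}), the terms of order $1/\delta$
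vanish because ${\cal D}_\perp\beta_j=0$. The action of ${\cal D}_\perp$ on the
prefactor cancels the term $\frac i2\gamma^i\tr K_i$, and the other terms of
order one vanish by (\ref{q}). Apart from exponentially small terms, what remains
is $O(|y|)$ times a spinor $\beta_j$, with coefficients that do not depend on
$\delta$. Its $L^2$ norm on a time slice is $O(\delta)$. Let $U$ be the exact
solution with the initial value $U_{\rm app}(0)$. The exact evolution is unitary,
so the error is bounded by the time integral of the norm of this remainder. Hence
\begin{equation}
\|U(t)-U_{\rm app}(t)\|_{L^2}\le C\delta
\label{bound}
\end{equation}
on any finite time interval, with $C$ independent of $\delta$, while $\|U\|$ is of
order one. This way of controlling an adiabatic ansatz is standard; see
\cite{Bal} for Dirac edge states.

The field $E$ is treated in the same way, with $r\to\hat r$ and
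$\gamma_5\to-\gamma_5$. Its modes $l_j$ have $\gamma^0\gamma^3=-1$ and the same
values of $j$. The effective action is therefore
\begin{align}
S_{\rm eff}=\sum_{j=-(n-1)/2}^{(n-1)/2}\int d^2\tau\sqrt{-g}\,\Big\{
&iq_j^*(u_0+u_3)^a\big(\D_a+\tfrac12\nu_a-irz_a-ij\omega_a\big)q_j\nonumber\\
+{}&il_j^*(u_0-u_3)^a\big(\D_a-\tfrac12\nu_a-i\hat rz_a-ij\omega_a\big)l_j\Big\},
\label{action}
\end{align}
with $z=d\alpha-n\omega$. For $n=1$ it has the form proposed in \cite{Sa}, but
the gauge field is different: $\oint z$ differs from its value there by
$2\pi T_h$. For $n>1$ the modes also carry a spin $j$ in the normal plane.

Write a world sheet current as a one-form $\cJ$ whose integral along the string
is the charge. For a fermion that moves forward along the string in a potential
${\cal A}$, the gauge invariant current obeys $d\cJ=-d{\cal A}/2\pi$. The sign is
reversed for the other direction of motion \cite{Wi,CH}. Since $\sum_jj=0$,
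\begin{equation}
d\cJ_B=-\frac{rn}{2\pi}\,dz=\frac{rn^2}{2\pi}\,\Omega,\qquad
d\cJ_L=\frac{\hat rn}{2\pi}\,dz=-\frac{\hat rn^2}{2\pi}\,\Omega .
\label{local}
\end{equation}
The rate of production is local and Lorentz invariant. Its integral agrees with
(\ref{stokes}), so in smooth motion the zero modes carry all the charge in
(\ref{main}).

\section{Implications for freely moving strings}

A free string obeys the Nambu--Goto equation. In the conformal gauge, with
$\sigma^\pm=t\pm\sigma$, the general solution is
\begin{equation}
\bX=\tfrac12\big[\ba(\sigma^-)+\bb(\sigma^+)\big],\qquad |\ba'|=|\bb'|=1,
\end{equation}
and a cusp occurs where $\ba'=\bb'$ \cite{KT}. Choose the axes so that the curves
$\ba'$ and $\bb'$ avoid the south pole, and introduce their stereographic
coordinates
\begin{equation}
\xi(\sigma^+)=\frac{b'^1+ib'^2}{1+b'^3},\qquad
\zeta(\sigma^-)=\frac{a'^1+ia'^2}{1+a'^3},\qquad \Theta=\arg(\xi-\zeta).
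\end{equation}
In this section we work in the limit $\delta\to0$.

We first solve (\ref{action}). The complex vectors
$\ell(a,b)=(1+ab,\,a+b,\,-i(a-b),\,1-ab)$ satisfy
$\ell(a,b)\cdot\ell(c,d)=2(a-c)(b-d)$. The null tangents $\D_+X$ and $\D_-X$ are
proportional to $\ell(\xi,\bar\xi)$ and $\ell(\zeta,\bar\zeta)$. It follows that
\begin{equation}
m\equiv m_1+im_2=\frac{\ell(\xi,\bar\zeta)}{|\xi-\zeta|}
\label{frame}
\end{equation}
is an orthonormal normal frame. Its orientation is the right one, as is seen from
the straight string $\xi=0$, $\zeta\to\infty$. From
$\omega=\frac12\im(\bar m\cdot dm)$ we find
\begin{equation}
\omega=-\im\frac{d\xi+d\zeta}{\xi-\zeta}
=-\D_+\Theta\,d\sigma^++\D_-\Theta\,d\sigma^-,\qquad
\Omega=2\,\D_+\D_-\Theta\,d\sigma^+\wedge d\sigma^- .
\label{omega}
\end{equation}
This is a form of the known complex description of the curvatures of a timelike
surface \cite{BN,Pa}. What matters here is that $\omega$ is a total derivative
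along each null line, and the zero modes move on null lines. With
$u_0\propto\D_tX$, the general solution of the equations of motion of
(\ref{action}) is
\begin{equation}
q_j=(-g)^{-1/8}e^{ir\alpha+i(rn-j)\Theta}\,\Phi_j(\sigma^-),\qquad
l_j=(-g)^{-1/8}e^{i\hat r\alpha-i(\hat rn-j)\Theta}\,\hat\Phi_j(\sigma^+).
\end{equation}
The currents are $\cJ_B=-\varrho_B\,d\sigma^-$ and $\cJ_L=\varrho_L\,d\sigma^+$,
where $\varrho$ is the charge per unit $\sigma$. Integrating (\ref{local}) gives
\begin{equation}
\varrho_B=-\frac{rn^2}{\pi}\,\D_-\Theta+h(\sigma^-),\qquad
\varrho_L=\frac{\hat rn^2}{\pi}\,\D_+\Theta+\hat h(\sigma^+),
\label{density}
\end{equation}
with $h$ and $\hat h$ fixed by the initial state. In particular, the baryon number
created in a region $\sigma_1^\pm\le\sigma^\pm\le\sigma_2^\pm$ that contains no
cusp is
\begin{equation}
\Delta Q_B=-\frac{rn^2}{\pi}\,
\arg\frac{(\xi_1-\zeta_1)(\xi_2-\zeta_2)}{(\xi_1-\zeta_2)(\xi_2-\zeta_1)} .
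\label{cross}
\end{equation}
Here $\xi_i=\xi(\sigma_i^+)$ and $\zeta_i=\zeta(\sigma_i^-)$, and the argument is
continued from zero as the region grows from a point. Lorentz transformations act
on $\xi$ and $\zeta$ by a common M\"obius map, so (\ref{cross}) is invariant.

Consider two wave packets of any amplitude that collide on a long straight string
without forming a cusp. Let $[\sigma_1^+,\sigma_2^+]$ contain the whole of one
packet, so that $\xi_1=\xi_2$. The cross ratio is then $1$ for all $\sigma_1^-$
and $\sigma_2^-$, and by continuity its argument is zero. So the flux of
$rz+j\omega$ between any two baryon trajectories vanishes, and the collision
multiplies each $q_j$ by a constant phase. The same is true of the $l_j$. Charge
is present while the packets overlap, but neither charge nor
fermion--antifermion pairs are left behind.

Next consider an isolated loop, for which $\ba'$ and $\bb'$ have a period $L$. At
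fixed time (\ref{omega}) gives $\omega=-\D_t\Theta\,d\sigma$, so that
\begin{equation}
\cW(t)=S+\frac{1}{2\pi}\oint\D_t\Theta\,d\sigma .
\label{Wloop}
\end{equation}
Suppose that the loop is smooth and never forms a cusp or intersects itself. Then
$S$ is constant, and $\ba'$ and $\bb'$ are disjoint closed curves. Put the south
pole at the midpoint of a shortest arc between them. Each of the curves $\xi$ and
$\zeta$ then lies in the unbounded component of the complement of the other.
Hence $\Theta$ is periodic in both $\sigma^+$ and $\sigma^-$, and the second term
of (\ref{Wloop}) averages to zero.

The parity of $S$ is also fixed. For any framed closed curve, $S$ is odd exactly
when the loop of frames lifts to a closed loop in the spin group. This is true
for a plane circle with $S=0$, whose frame makes one full turn and does not lift
to a closed loop. An extra twist reverses both properties. Finally, any closed
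curve can be deformed into a circle through immersions, and each self-crossing
changes $S$ by $2$. Now, up to a boost in the tangent plane, the frame
(\ref{frame}) is the image of the coordinate axes under
\begin{equation}
\frac{1}{\sqrt{\zeta-\xi}}\begin{pmatrix}1&1\\ \xi&\zeta\end{pmatrix}
\in SL(2,\mathbb C),
\end{equation}
acting on $x^0+\bm x\cdot\bm\sigma$ in the usual way. Since $\Theta$ is periodic,
the square root is single valued around the loop, and so $S$ is odd. The time
average of the Chern--Simons number is therefore
\begin{equation}
\langle\NCS\rangle=n^2S,\qquad S\ \text{an odd integer}.
\label{odd}
\end{equation}
The average is unchanged by deformations within this class of loops, and it never
vanishes. Since a reflection reverses its sign, every such loop is chiral.

Loops of this class exist. Let $\ba'$ and $\bb_0'$ be the disjoint curves whose
latitudes at longitude $\phi$ are $\frac12\cos2\phi$ and
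$\frac12\cos2\phi+\frac14$. Both latitudes take both signs. We can therefore
choose parametrizations, symmetric under $\phi\to\phi+\pi$, for which both curves
have zero mean. Then $\ba$ and $\bb_0$ are closed, and $\ba$ is simple because its
projection on the equatorial plane is convex. Put $\bb(s)=\bb_0(ps)/p$ with a
large integer $p$. A self-intersection requires the averages of $\ba'$ and $\bb'$
over two intervals of the same length $\Delta\le L/2$ to be equal. The closure of
the set of all averages of $\bb_0'$ meets the unit sphere only in the curve
$\bb_0'$, so it has a positive distance from the curve $\ba'$. This excludes
$\Delta\le\Delta_0$ for some $\Delta_0$ independent of $p$. For
$\Delta\ge\Delta_0$ the chords of $\ba$ are bounded below, while those of $\bb$
are $O(1/p)$. So the loop never intersects itself.

We now come to cusps and intercommutation. The background (\ref{bg}) fails close
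to such an event. However, the anomaly integrated over a four-volume depends only
on the fields at its boundary, where (\ref{stokes}) can be used. We assume that
outside a neighbourhood of the event, which shrinks to a point with $\delta$, the
fields are those of unexcited Nambu--Goto strings. If massive bosons or twist
waves are emitted, their Chern--Simons number must be added for as long as they
survive.

We need the jump of the integer (\ref{winding}) at the event. Being a winding
number, it can be evaluated on the light fronts $x^0+x^3={\rm const}$ instead of
at fixed time. After a reparametrization $\sigma^\pm\to s_\pm$, and with the event
at the origin,
\begin{align}
&X^0+X^3=s_++s_-,\qquad X^1+iX^2=\int_0^{s_+}\!\xi\,ds+\int_0^{s_-}\!\zeta\,ds,
\nonumber\\
&X^0-X^3=\int_0^{s_+}\!|\xi|^2ds+\int_0^{s_-}\!|\zeta|^2ds .
\label{lf}
\end{align}
The vector $m_2$ of (\ref{frame}) has $m_2^0+m_2^3=0$. It lies in the light front,
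and its projection on the $(x^1,x^2)$ plane is the unit normal of the projected
string. Consequently $\sum_IS_I+\sum_{I\neq J}L_k$ is the number of crossings in
this projection, each counted with the sign of the Gauss integrand in (\ref{CW}).

A generic cusp is characterized by the two signs
\begin{equation}
\varepsilon=\sgn\big[\ba'\cdot(\ba''\times\bb'')\big],\qquad
\kappa=\sgn\big(|\bb''|-|\ba''|\big).
\end{equation}
The first is the topological charge of \cite{KNN}. By a Lorentz transformation
that fixes the south pole we can arrange that $\xi\simeq A_+s_+$ and
$\zeta\simeq A_-s_-$ near the cusp, with $c_1\equiv A_++A_->0$. Then
$\kappa=\sgn(|A_+|-|A_-|)$, and $\varepsilon=\sgn\im(A_+/A_-)$ is also the sign of
$c_2\equiv\im(A_+-A_-)$. Put $s_\pm=s\pm u$. To leading order for $s\sim u^2$,
(\ref{lf}) gives
\begin{equation}
X^1=\tfrac12c_1u^2,\qquad X^2=c_2su+c_3u^3,\qquad
X^3=s-\tfrac16\big(|A_+|^2-|A_-|^2\big)u^3 ,
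\end{equation}
where $c_3$ comes from the second derivatives of $\xi$ and $\zeta$. We may take
$c_3\neq0$, since a small perturbation does not change an integer. For one sign
of $s$ the projection has no crossing near the cusp. For the other it has one, at
$u=\pm u_0$ with $c_3u_0^2=-c_2s$. The projected tangents there are
$(\pm c_1u_0,-2c_2s)$, with cross product $-4c_1c_2su_0$, and the difference of
heights is $-\frac13(|A_+|^2-|A_-|^2)u_0^3$. The sign of the crossing is thus
$\varepsilon\kappa\sgn s$. Whether it appears or disappears at $s=0$,
\begin{equation}
\Delta S=\varepsilon\kappa .
\label{dS}
\end{equation}

Let $\Gamma$ be a curve around the cusp on the world sheet, with its later part
directed along the string. The Chern--Simons number produced inside it is
$n^2(\Delta S-\oint_\Gamma\omega/2\pi)$. Take for $\Gamma$ a small rectangle that
is much longer in $s_+$ than in $s_-$. Baryons do not cross its long sides, and
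the short sides contribute nothing to $\oint\omega$ in the limit. As $s_+$
increases along the sides $s_-\gtrless0$, the angle
$\Theta=\arg(A_+s_+-A_-s_-)$ changes by $\mp\varepsilon\pi$. By (\ref{omega}),
$\oint_\Gamma\omega=2\pi\varepsilon$. For leptons we take a rectangle that is long
in $s_-$. As $s_-$ increases along the sides $s_+\gtrless0$, $\Theta$ changes by
$\pm\varepsilon\pi$, and $\oint_\Gamma\omega=-2\pi\varepsilon$. Hence, besides the
smooth densities (\ref{density}), the cusp produces the charges
\begin{equation}
Q_B^{\rm cusp}=rn^2\varepsilon\,(1-\kappa),\qquad
Q_L^{\rm cusp}=\hat rn^2\varepsilon\,(1+\kappa).
\label{cusp}
\end{equation}
If they stay on the string, they leave as narrow pulses on the two null lines
through the cusp. A cusp with $|\ba''|>|\bb''|$ emits baryon number $\pm2rn^2$ and
no lepton number. A cusp with $|\bb''|>|\ba''|$ emits lepton number
$\pm2\hat rn^2$ and no baryon number.

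On a loop the cusps recur on the same null lines, so the pulses add up from period
to period as long as their back reaction is negligible. Over one period
$\sum\varepsilon=0$, since two closed curves on a sphere have zero intersection
number \cite{KNN}. If the loop does not intersect itself, (\ref{dS}) and the
periodicity of $S$ also give $\sum\varepsilon\kappa=0$. Thus the cusps separate
charge without changing the total.

For intercommutation we need a remark on kinks. A kink is a short interval in
which $\xi$ runs from one value to another while $\zeta$ is constant, or the
reverse. Its inner profile does not affect $\NCS$. Indeed, any two profiles can be
deformed into each other, because the sphere without the point $\zeta$ is simply
connected. The string does not cross itself during the deformation, because
$\ba'\cdot\D_\sigma\bX<0$. Moreover, if $\zeta$ is rotated to infinity, the frame
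$m=(\xi,1,i,-\xi)$ has $\omega=0$ for every profile. We may therefore take the
profile to be a straight segment in the $\xi$ plane.

Let two locally straight strings with $n=1$ be parallel to the $(x^1,x^2)$ plane.
String 1 moves with velocity $v>0$ along $x^3$ and string 2 with velocity $-v$.
Let $\psi$, with $0<|\psi|<\pi$, be the angle from the direction of string 1 to
that of string 2, measured about $x^3$. Labelling $\xi$ and $\zeta$ now by the
string, we have
\begin{equation}
\zeta_1=-\xi_1,\qquad\zeta_2=-\xi_2,\qquad
w\equiv\frac{\xi_2}{\xi_1}=\frac{1+v}{1-v}\,e^{i\psi}.
\end{equation}
Before the collision $\omega=0$ on both strings, and the projection has one
crossing, of sign $-\sgn\psi$. Afterwards one of the new strings consists of the
straight pieces $(\xi_1,\zeta_1)$, $(\xi_2,\zeta_1)$ and $(\xi_2,\zeta_2)$, joined
by two kinks. By (\ref{lf}) its projection lies in the wedge spanned by $-\xi_1$
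and $\xi_2$, away from the origin. The other new string is obtained from it by a
rotation through $\pi$ about $x^3$, so no crossing remains. By (\ref{omega}), the
two kinks on each new string give
\begin{equation}
-\int\omega=\Arg(1+w)+\Arg(1+w^{-1})=2\Arg\big(w^{1/2}+w^{-1/2}\big)
=2\arctan\Big(v\tan\frac\psi2\Big).
\end{equation}
Adding the two strings and the lost crossing, we obtain
\begin{equation}
\Delta Q_B=-r\Big[\sgn\psi+\frac2\pi\arctan\Big(v\tan\frac\psi2\Big)\Big].
\label{inter}
\end{equation}
Its magnitude always lies between $|r|$ and $2|r|$. Helicity may well be conserved
at the instant of reconnection, by passing into twist as argued in \cite{Lo}. By
(\ref{twist}) that twist is a massive excitation, and (\ref{inter}) is the change
once it has decayed.

These results bear on baryogenesis as follows. In the friction dominated epoch
considered in \cite{Sa}, $T_h$ is suppressed by the square of the string velocity.
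Once the strings move freely it must be kept. Smooth oscillations of a loop then
have no cumulative effect, cusps separate charge, and every intercommutation
changes the baryon number by an amount of order $r$. Mirror-image events
contribute with opposite signs, so a net asymmetry still requires a bias between
them. We have not estimated this bias.

\section{Conclusions}

We have derived the zero mode action (\ref{action}) on strings of any shape,
velocity and winding number, with the error bound (\ref{bound}). The gauge field
on the string is fixed by the normal connection of the world sheet. As a result
the writhing number in the relation of \cite{SY,Sa} must be replaced by
$W_r+T_h$. With this term the theory is solvable on all Nambu--Goto strings, and
it gives the cross ratio formula (\ref{cross}) and the odd integer (\ref{odd}).

The results hold for thin unexcited strings, treated as external fields. The
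formulae (\ref{cusp}) and (\ref{inter}) assume in addition that the strings have
this form around the event. They fix the charge produced, but not the fraction of
it that escapes as massive fermions. That fraction, and the back reaction that
limits the growth of the pulses from cusps, depend on the dynamics of the core.

\end{document}
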